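# Characterizing (γ,δ)-Similarity without Stability or Linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pirastehzad, van der Schaft, and Besselink characterized (γ,δ)-similarity of two stable linear systems by a linear matrix inequality (LMI). We extend this result to unstable systems and to globally Lipschitz nonlinear systems. When the matching disturbance acts through linear dynamics, similarity is equivalent to the existence of a sign-indefinite storage function for a dual system. For arbitrary linear systems, this yields a single LMI, even without a strictness margin. For the comparison of an incrementally stable semialgebraic system with a stable linear one, it yields a necessary and sufficient sequence of LMIs. For any two incrementally stable systems, we obtain a necessary and sufficient sequence of finite-dimensional tests. We also show that the equivalence between similarity and matching by feedback, on which the linear theory rests, fails for nonlinear systems by an arbitrarily large factor.

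## I. Introduction

Modular analysis of a complex system requires a way of deciding whether one model can stand in for another. Simulation [4] asks that every output of one system be reproduced by the other, and approximate simulation [5] allows a uniformly bounded error. The notion of (γ,δ)-similarity, introduced in [1], instead bounds the energy of the error by the energy of the external signals.

The main result of [1] is an LMI that characterizes this notion for two *stable linear* systems. Its proof shows that the matching disturbance, which by definition may depend on the entire future of the inputs, can be generated by state feedback. Extensions to nonlinear systems and to signals outside $\mathcal L_2$ are left open there. The notion is applied to verification and synthesis in [2]. The closest nonlinear work is [3]. According to its abstract, it relates a variant, $(T_e,\gamma,\delta)$-similarity, to differential dissipativity and reduces it to the same property of the differential dynamics.

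Our goal is to characterize the original notion beyond stable linear systems. The contributions are the following.

First, we consider the case where the matching disturbance acts through linear dynamics, as it does when a nonlinear system is compared with a linear specification. Without any stability assumption, we characterize similarity by a dissipation inequality that is linear in its unknown (Theorem 1). For semialgebraic systems, under a stability assumption, we convert it without loss into a sequence of LMIs (Theorem 2).

Second, we remove stability from the theorem of [1]. Its LMI, written for a minimal realization, characterizes similarity of any two linear systems. A non-strict version covers zero margin and persistent signals (Theorem 3).

Third, for two general incrementally stable systems, we reduce similarity to finite-dimensional inequalities (Theorem 4).

Fourth, we show that the feedback characterization of [1] is false for nonlinear systems. No criterion that produces a causal matching disturbance can be necessary.

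We borrow several ideas. Storage functions are due to Willems [6], and our dual system comes from convex duality in optimal control [7]. Its backward evolution plays the role of a backward simulation [8]. The linear case is close to classical $H_\infty$ theory [9], [10]. The proof of Theorem 2 uses smoothing of storage functions, cf. [11], homogeneous limits at zero and infinity, cf. [12], and polynomial approximation on a sphere, cf. [13]. Section V restarts an optimization at synchronization times, as in [14], where nonconvex costs are handled by randomization. Here those times are chosen deterministically.

Section II recalls the notion and Section III gives the dual characterization. Sections IV and V treat linear and general nonlinear systems, respectively. Section VI contains examples and Section VII concludes.

*Notation.* We write $|w|_Q^2=w^TQw$, $\|w\|_{Q,T}^2=\int_0^T|w|_Q^2\,dt$, and omit $Q=I$ and $T=\infty$. Further, $r_+=\max\{r,0\}$, and $\operatorname{sat}$ is the projection onto $[-1,1]$. The letter $c$ denotes positive constants that do not depend on the signals and may change between occurrences.

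## II. (γ,δ)-Similarity

Consider the systems
$$\Sigma_i:\quad \dot x_i=f_i(x_i,u_i,d_i),\quad y_i=g_i(x_i),\quad x_i(0)=0,\qquad i=1,2,$$
with inputs of equal dimension and outputs of equal dimension. Throughout, all system maps are globally Lipschitz and vanish at the origin. The following is the definition of [1], without linearity or stability.

**Definition 1.** For $\gamma,\delta>0$, we write $\Sigma_1\preccurlyeq_{\gamma,\delta}\Sigma_2$ if there are $\varepsilon,\eta,\mu>0$ such that, for all $u_1,u_2,d_1\in\mathcal L_2$, some $d_2\in\mathcal L_2$ satisfies
$$\|y_1-y_2\|^2\le\gamma\|u_1-u_2\|^2+(\delta-\varepsilon)\big(\|u_1\|^2+\|u_2\|^2\big)+(\mu-\varepsilon)\|d_1\|^2-\eta\|d_2\|^2.\tag{1}$$

Put $x=\operatorname{col}(x_1,x_2)$, $w=\operatorname{col}(u_1,u_2,d_1)$, $d=d_2$, and $z=y_1-y_2$. This gives the composite system and cost
$$\dot x=f(x,w,d),\quad z=g(x),\qquad J_T(w,d)=\|z\|_T^2+\eta\|d\|_T^2.\tag{2}$$
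For $Q\succeq0$ and $\eta>0$, define the *matching property*
$$\mathsf M(Q,\eta):\qquad \forall w\in\mathcal L_2\ \exists d\in\mathcal L_2:\quad J_\infty(w,d)\le\|w\|_Q^2 .$$
In statements about (γ,δ)-similarity, $Q$ is the positive definite matrix
$$Q=\begin{bmatrix}\bar Q&0\\0&\mu I\end{bmatrix},\qquad \bar Q=\begin{bmatrix}(\gamma+\delta)I&-\gamma I\\-\gamma I&(\gamma+\delta)I\end{bmatrix}.$$
Similarity then means that $\mathsf M(Q-\varepsilon I,\eta)$ holds for some $\mu,\eta>0$ and some small $\varepsilon>0$. Equivalently, $\mathsf M(\vartheta Q,\eta)$ holds for some $\mu,\eta>0$ and $\vartheta\in(0,1)$.

**Definition 2.** A system $\dot x=f(x,v)$ is *incrementally stable* if there are $c_0,\alpha>0$ such that any two solutions satisfy
$$|x(t)-x'(t)|\le c_0e^{-\alpha t}|x(0)-x'(0)|+c_0\int_0^te^{-\alpha(t-\tau)}|v(\tau)-v'(\tau)|\,d\tau.\tag{3}$$

For a linear system, this says that the state matrix is Hurwitz. The property is preserved under cascades.

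**Definition 3.** A *strategy with preview* $h\ge0$ is a map $w\mapsto d$ from $\mathcal L_2$ to $\mathcal L_2$ such that, for every $t$, the restriction of $d$ to $[0,t]$ depends only on that of $w$ to $[0,t+h]$. It is *causal* if $h=0$.

## III. Characterization

In this section, the composite system has a *linear disturbance channel*. That is, $x=\operatorname{col}(a,b)$ with $b\in\mathbb R^n$ and
$$\dot a=\varphi(a,w),\qquad \dot b=Ab+Bd+\psi(a,w),\qquad z=Cb+\chi(a).\tag{4}$$
This covers every $\Sigma_1$ if $\Sigma_2$ is linear (take $a=x_1$, $b=x_2$) or deterministic (take $a=x$). After factoring out the unobservable subspace, we may assume that $(C,A)$ is observable.

Introduce the *dual system*, with free inputs $w$ and $v$,
$$\dot a=\varphi(a,w),\qquad\dot\lambda=-A^T\lambda-C^Tv.\tag{5}$$
With $\xi=\operatorname{col}(a,\lambda)$ and $\zeta=\operatorname{col}(\xi,w,v)$, we write it as $\dot\xi=\Phi(\zeta)$. Its supply rate is
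$$s(\zeta)=|w|_Q^2+|v|^2+\eta^{-1}|B^T\lambda|^2-2v^T\chi(a)-2\lambda^T\psi(a,w).$$
The first step eliminates the quantifier on $d$.

**Lemma 1.** $\mathsf M(Q,\eta)$ holds if and only if $\int_0^Ts\,dt\ge0$ for every $T\geq 0$ and every trajectory of (5) with $a(0)=0$ and $\lambda(T)=0$.

*Proof.* Take such a trajectory and any $d$. Integrating the derivative of $\lambda^Tb$ gives $\int_0^Tv^TCb\,dt=\int_0^T\lambda^T(Bd+\psi)\,dt$. Hence
$$J_T(w,d)-\|w\|_{Q,T}^2+\int_0^Ts\,dt=\|z-v\|_T^2+\eta\|d+\eta^{-1}B^T\lambda\|_T^2.\tag{6}$$
If $\mathsf M(Q,\eta)$ holds, apply it to $w$ extended by zero after time $T$. Then (6) gives $\int_0^Ts\,dt\ge0$.

Conversely, fix $w\in\mathcal L_2$. The coercive quadratic functional $J_T(w,\cdot)$ has a minimizer $d_T$. Let $v$ be the corresponding output $z$, and solve for $\lambda$ backward from $\lambda(T)=0$. By the same integration, the gradient of $J_T(w,\cdot)$ at $d_T$ is $2(\eta d_T+B^T\lambda)$. This gradient vanishes, so the right-hand side of (6) is zero and $J_T(w,d_T)\le\|w\|_Q^2$.

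Extended by zero, the $d_T$ are therefore bounded in $\mathcal L_2$. They converge weakly to some $d$ along a sequence $T\to\infty$. Weak lower semicontinuity gives $J_\tau(w,d)\le\|w\|_Q^2$ for each finite $\tau$, and hence for $\tau=\infty$. ∎

Let $\mathcal R$ be the set of states $a$ reachable from the origin. The two boundary conditions in Lemma 1 become two sign conditions on a storage function.

**Theorem 1.** For the system (4), $\mathsf M(Q,\eta)$ holds if and only if there is a function $S:\mathcal R\times\mathbb R^n\to\mathbb R$ such that
$$S(0,\lambda)\le0\le S(a,0),\qquad S(\xi(t))\le S(\xi(0))+\int_0^ts\,d\tau\tag{7}$$
for all $a\in\mathcal R$, all $\lambda$, and all trajectories of (5) with $a(0)\in\mathcal R$.

*Proof.* *If part:* For a trajectory as in Lemma 1, $\int_0^Ts\,dt\ge S(a(T),0)-S(0,\lambda(0))\ge0$.

*Only if part:* Define
$$S(\xi_0)=\sup\Big\{-\int_0^Ts\,dt:\ T\ge0,\ \xi(0)=\xi_0,\ \lambda(T)=0\Big\}.\tag{8}$$
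Observability makes the $\lambda$-dynamics controllable, so $S>-\infty$. Lemma 1 gives $S(0,\lambda)\le0$, the choice $T=0$ gives $S(a,0)\ge0$, and concatenation gives the dissipation inequality. Every point of $\mathcal R\times\mathbb R^n$ can be reached from some $(0,\lambda')$, so this inequality also shows that $S<\infty$. ∎

We next seek a differentiable $S$ such that, for some $\epsilon>0$ and all arguments,
$$S(a,0)\ge\epsilon|a|^2,\qquad S(0,\lambda)\le-\epsilon|\lambda|^2,\qquad\nabla S(\xi)^T\Phi(\zeta)\le s(\zeta)-\epsilon|\zeta|^2.\tag{9}$$
Suppose that $\varphi,\psi,\chi$ are semialgebraic, as are saturations, dead zones, and Lipschitz rational maps. For a polynomial $p$, consider the candidate
$$S_p(\xi)=|\xi|^2p(\theta,\rho),\qquad\theta=\frac{\xi}{|\xi|},\qquad\rho=\frac1{1+|\xi|},$$
with $S_p(0)=0$. It is continuously differentiable, and
$$\nabla S_p=|\xi|\Big[\big(2p-\rho(1-\rho)\partial_\rho p\big)\theta+(I-\theta\theta^T)\nabla_\theta p\Big].\tag{10}$$
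Let $\mathcal K_0$ be the closure of the bounded semialgebraic set of points
$$\Big(\theta,\ \rho,\ \frac{|\xi|}{|\zeta|},\ \frac{\zeta}{|\zeta|},\ \frac{\varphi(a,w)}{|\zeta|},\ \frac{\psi(a,w)}{|\zeta|},\ \frac{\chi(a)}{|\zeta|}\Big),\qquad\xi\ne0 .$$
By (10), $P_0=(s-\nabla S_p^T\Phi)/|\zeta|^2$ is a polynomial in these coordinates. Its coefficients are affine in $p$, $\mu$, and $\nu=1/\eta$. Let $\mathcal K_1$ and $\mathcal K_2$ be the parts of $\{|\theta|=1\}\times[0,1]$ on which the $\lambda$-component and the $a$-component of $\theta$ vanish, respectively. Put $P_1=p$ and $P_2=-p$. Then $S_p$ satisfies (9) exactly when $P_i\ge\epsilon$ on $\mathcal K_i$ for $i=0,1,2$.

A closed semialgebraic set is a finite union of sets defined by finitely many non-strict polynomial inequalities [15, Thm. 2.7.2]. Write accordingly $\mathcal K_i=\bigcup_j\{h_{ijl}\ge0\text{ for all }l\ge1\}$, and include in each piece the inequality of a ball containing $\mathcal K_i$. Let $\mathrm{LMI}_k$ be the problem of finding $\epsilon,\mu,\nu>0$, a polynomial $p$, and sums of squares $\sigma_{ijl}$, all of degree at most $2k$, such that
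$$P_i-\epsilon=\sigma_{ij0}+\sum_{l\ge1}\sigma_{ijl}h_{ijl}\qquad\text{for all }i,j.$$
In terms of the Gram matrices of the $\sigma_{ijl}$, this is an LMI feasibility problem. It remains one if $\gamma$ and $\delta$ are also unknowns. The following theorem is proved in the Appendix.

**Theorem 2.** In (4), let the $a$-dynamics be incrementally stable and let $(A,B)$ be stabilizable. For $\gamma,\delta>0$, the following are equivalent:

- (a) $\Sigma_1\preccurlyeq_{\gamma,\delta}\Sigma_2$.
- (b) For some $\epsilon,\mu,\eta>0$, a continuously differentiable $S$ satisfies (9).

If $\varphi,\psi,\chi$ are semialgebraic, they are also equivalent to:

- (c) $\mathrm{LMI}_k$ is feasible for some $k$.

**Remark 1.** The hypotheses hold for all systems considered in [1]. The characterization is global, in that neither states nor inputs are confined to bounded sets. It involves no search for a feedback law.

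## IV. Linear Systems

Let $\Sigma_1$ and $\Sigma_2$ be arbitrary linear systems. The matching property depends only on the map $(d,w)\mapsto z$, so we take a minimal realization of that map,
$$\dot b=Ab+Bd+Ew,\qquad z=Cb.$$
This is (4) without the state $a$. Let $\bar E$ consist of the columns of $E$ that multiply $u_1$ and $u_2$.

**Theorem 3.** 1) For any $Q\succeq0$ and $\eta>0$, the following are equivalent:

- (a) $\mathsf M(Q,\eta)$ holds.
- (b) There is $X\succeq0$ such that
$$\begin{bmatrix}AX+XA^T-\eta^{-1}BB^T&E&XC^T\\E^T&-Q&0\\CX&0&-I\end{bmatrix}\preceq0.\tag{11}$$
- (c) Some law $d=Fb+Kw$ gives $J_T(w,d)\le\|w\|_{Q,T}^2$ for all $T$ and all locally square-integrable $w$.

2\) For $\gamma,\delta>0$, $\Sigma_1\preccurlyeq_{\gamma,\delta}\Sigma_2$ if and only if there are $X\succ0$ and $\Pi$ such that
$$\begin{bmatrix}AX+XA^T+B\Pi+\Pi^TB^T&\bar E&XC^T\\\bar E^T&-\bar Q&0\\CX&0&-I\end{bmatrix}\prec0.\tag{12}$$

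*Proof.* *(a) implies (b).* Dual trajectories that reach $\lambda=0$, extended by zero afterwards, form a vector space. By Lemma 1, $\int s\,dt$ is a nonnegative quadratic form on it. For $S$ in (8), the function $\sqrt{-S}$ is thus a quotient of a Hilbertian seminorm, and is itself Hilbertian. Hence $S(\lambda)=-\lambda^TX\lambda$ with $X\succeq0$. Differentiating (7) gives
$$2\lambda^TX(A^T\lambda+C^Tv)\le|w|_Q^2+|v|^2+\eta^{-1}|B^T\lambda|^2-2\lambda^TEw,$$
which is (11).

*(b) implies (c).* Fix $w$ and $b\in\operatorname{im}X$. The last inequality with $v=Cb$ shows that
$$H(\lambda):=2\lambda^T(Ab+Ew)+|Cb|^2-\eta^{-1}|B^T\lambda|^2-|w|_Q^2\le0\quad\text{whenever }X\lambda=b.$$
A quadratic function that is bounded above on an affine space attains its maximum there. At a maximizer,
$$X\lambda=b,\qquad Ab+Ew-\eta^{-1}BB^T\lambda\in\operatorname{im}X.$$
These linear conditions are always solvable, so they have a solution $\lambda$ that is linear in $(b,w)$. Put $d=-\eta^{-1}B^T\lambda$. The state then stays in $\operatorname{im}X$. With $X^+$ the pseudoinverse, $V=b^TX^+b\ge0$ satisfies $\dot V=2\lambda^T\dot b$. Consequently,
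$$\dot V+|z|^2+\eta|d|^2-|w|_Q^2=H(\lambda)\le0,$$
and integration gives (c). Clearly, (c) implies (a).

*Part 2).* Put $G(X,\Pi)=AX+XA^T+B\Pi+\Pi^TB^T+XC^TCX$. By a Schur complement, (12) reads $G\prec-\bar E\bar Q^{-1}\bar E^T$. If this holds, then
$$G+\eta\Pi^T\Pi+E(Q-\varepsilon I)^{-1}E^T\prec0$$
for large $\mu$ and small $\varepsilon,\eta$. Since $B\Pi+\Pi^TB^T+\eta\Pi^T\Pi\succeq-\eta^{-1}BB^T$, we obtain (11) for $Q-\varepsilon I$, and hence similarity.

Conversely, suppose that $\mathsf M(\vartheta Q,\eta)$ holds with $\vartheta\in(0,1)$. By part 1), some $X_1\succeq0$ and $\Pi_1=-B^T/(2\eta)$ satisfy $G(X_1,\Pi_1)\preceq-\vartheta^{-1}EQ^{-1}E^T$. Let $A^Ty=\sigma y$ and $B^Ty=0$ with $\operatorname{Re}\sigma\ge0$. Then $y^*G(X_1,\Pi_1)y\ge0$, so $E^Ty=0$, and controllability gives $y=0$. Thus $(A,B)$ is stabilizable.

Scaling down a solution of the stabilizability LMI gives $X_0\succ0$ and $\Pi_0$ with $G(X_0,\Pi_0)\prec0$. As $G$ is matrix convex, $(X,\Pi)=\vartheta(X_1,\Pi_1)+(1-\vartheta)(X_0,\Pi_0)$ satisfies $X\succ0$ and $G\prec-EQ^{-1}E^T\preceq-\bar E\bar Q^{-1}\bar E^T$. ∎

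**Remark 2.** Inequality (12) is that of [1, Thm. 3], but the realization now matters. Take $\dot x_i=x_i+u_i+d_i$ and $y_i=x_i$. For the state $\operatorname{col}(x_1,x_2)$, the first entry of the matrix in (12) is $2X_{11}>0$, so (12) is infeasible. For the minimal realization $\dot z=z-d+u_1-u_2+d_1$, it holds for any $\gamma,\delta>0$ with $X=1$ and $\Pi$ large.

## V. Nonlinear Disturbance Channels

We now drop the structure (4) and assume that $\Sigma_1$ and $\Sigma_2$ are incrementally stable. For $0<T\le\infty$, define
$$\Gamma_T=\sup_{w\ne0}\frac{\inf_dJ_T(w,d)-\|w\|_{Q,T}^2}{\|w\|_T^2}.\tag{13}$$
Taking $d=0$ shows that $\Gamma_T$ is finite, and extending $w$ by zero shows that it is nondecreasing in $T$. Similarity holds exactly when $\Gamma_\infty<0$ for some $\mu,\eta>0$.

For stable linear systems, [1, Cor. 1] states that similarity implies its finite-time version. The next result is a quantitative converse for nonlinear systems. Both propositions of this section are proved in the Appendix.

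**Proposition 1.** There is $\kappa$, depending only on $\eta$, the constants in (3), and the Lipschitz constant of $g$, with the following property. For every $T\ge4$, some strategy with preview $T$ achieves
$$J_\infty(w,d)\le\|w\|_Q^2+(\Gamma_T+\kappa/T)\|w\|^2\quad\text{for all }w\in\mathcal L_2.$$
In particular, $\Gamma_T\le\Gamma_\infty\le\Gamma_T+\kappa/T$.

To discretize (13), let $m=\dim w+\dim d$ and, for an integer $k\ge1$, let $M=k^{2m+2}$. Restrict $w$ to be constant on each of $kM$ equal subintervals of $[0,T]$, and $d$ to be constant on each of $kM^2$ equal subintervals. Replace $x$ by its piecewise constant explicit Euler approximation on the finer grid. Denote the resulting value of (13) by $\Gamma_{T,k}$.

**Proposition 2.** There is $\kappa'$, depending only on $T$, $Q$, $\eta$, $m$, and the Lipschitz constants, such that $|\Gamma_{T,k}-\Gamma_T|\le\kappa'/k$.

**Theorem 4.** Let $\Sigma_1$ and $\Sigma_2$ be incrementally stable. For $\gamma,\delta>0$, $\Sigma_1\preccurlyeq_{\gamma,\delta}\Sigma_2$ if and only if there are $\mu,\eta>0$ and integers $T\ge4$, $k\ge1$ such that
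$$\Gamma_{T,k}+\kappa/T+\kappa'/k<0.\tag{14}$$
In that case, (1) is achieved by a strategy with finite preview.

*Proof.* By the two propositions, the left-hand side of (14) lies between $\Gamma_T+\kappa/T$ and $\Gamma_\infty+\kappa/T+2\kappa'/k$. If it is negative, Proposition 1 provides the strategy. If $\Gamma_\infty<0$, choose first $T$ and then $k$ large. ∎

**Remark 3.** The proofs determine $\kappa$ and $\kappa'$ effectively. For semialgebraic systems with rational data, each instance of (14) is a first-order sentence over the reals, and can be decided by quantifier elimination [15].

## VI. Illustrative Examples

Put $q=\delta+\gamma\delta/(\gamma+\delta)$. For a given $u_1$, the minimum of $|w|_Q^2$ is $q|u_1|^2$, attained at $u_2=\gamma u_1/(\gamma+\delta)$ and $d_1=0$. The same holds with the inputs interchanged. In the lower bounds below, the input that does not enter the dynamics is chosen in this way.

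### A. Similarity without causal matching

Let $\Sigma_1$ be $\dot x_1=-x_1+\operatorname{sat}u_1$, $y_1=(x_1-\tfrac12)_+$. Let $\Sigma_2$ be the stable linear system that ignores $u_2$ and has transfer function $(s-\sigma)/(s+1)^2$ from $d$ to $y_2$, where $\sigma\ge2$. Theorem 2 applies to this pair.

**Proposition 3.** If $q>2\cdot4^{-\sigma}$, then $\Sigma_1\preccurlyeq_{\gamma,\delta}\Sigma_2$. If a causal strategy achieves (1) for some $\varepsilon,\mu,\eta>0$, then $q\ge1/(256\sigma^3)$.

*Proof.* Put $\tau=\ln2$. For every input, $y_1$ vanishes on $[0,\tau]$, and $\|y_1\|,\|\dot y_1\|\le\|u_1\|$. Its Laplace transform therefore satisfies $\hat y_1(\sigma)^2\le4^{-\sigma}\|u_1\|^2/(2\sigma)$.

Set $z(t)=4\sigma^2\hat y_1(\sigma)te^{-\sigma t}$ and $y_2=y_1-z$. Then $\|z\|^2=4\sigma\hat y_1(\sigma)^2\le2\cdot4^{-\sigma}\|u_1\|^2$. Since $y_2(0)=0$ and $\hat y_2(\sigma)=0$, the function $(s+1)^2\hat y_2(s)/(s-\sigma)$ is the transform of some $d\in\mathcal L_2$ with $\|d\|\le c\|u_1\|$. Taking $\eta$ and $\varepsilon$ small proves the first claim.

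For the second, let $u_1^+$ and $u_1^-$ be the indicator functions of $[0,\tau+1]$ and $[0,\tau]$. Then (1) gives $\|z^\pm\|^2\le2q$. Moreover, $y_1^-=0$, $y_1^+\ge0$, and $y_1^+(\tau+t)\ge t/4$ for $t\in[0,1]$. By causality, $y_2^+-y_2^-$ vanishes on $[0,\tau]$. Its transform vanishes at $\sigma$, so
$$\frac1{8\sigma^2}\le\int_0^1\frac t4e^{-\sigma t}dt\le\int_0^\infty e^{-\sigma t}(z^+-z^-)(\tau+t)\,dt\le2\sqrt{q/\sigma}.\qquad∎$$

The ratio of the two thresholds is unbounded in $\sigma$. For $\sigma=20$ and $\gamma=\delta$, similarity holds at $\delta=2\cdot10^{-12}$, whereas causal matching requires $\delta>3\cdot10^{-7}$. Hence [1, Lemmas 3 and 4] do not extend to nonlinear systems.

### B. The preview bound has the optimal order

Let $y_1=0$. For $\eta_0\in\{0,1\}$, let $\Sigma_2$ have scalar signals $u=u_2$ and $d$, and dynamics
$$\begin{aligned}\dot r&=-r+\min\{u^2,6\},\qquad\dot p=-p+d,\\ \dot n&=-n+r+\Lambda+\eta_0\big(41r-\min\{d^2,246\}\big)_+,\qquad y_2=\min\{|n|,|n|^{1/2}\}.\end{aligned}$$
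Here, with $\dot r$ and $\dot p$ abbreviating their right-hand sides,
$$\Lambda=\min\{(2-r)_+,|p|\}+\min\{(r-4)_+,|p-1|\}+(|\dot p|-\omega)_+,\qquad\omega=2\big(\operatorname{sat}(3-r)\,\dot r\big)_+.$$
This is a globally Lipschitz cascade of stable filters, and $0\le r\le6$ along its trajectories.

**Proposition 4.** Let $\eta>0$ and $\eta\ge\eta_0$. For every $u\in\mathcal L_2$, some $d$ gives $J_\infty\le(1+41\eta)\|u\|^2$. Every strategy with preview $h$ satisfies
$$\sup_{u\ne0}\frac{J_\infty}{\|u\|^2}\ge1+41\eta_0+\frac1{6h+42}.$$

*Proof.* Let $p=0$ when $r\le2$, and $p=1$ when $r\ge4$. On each time interval in which $r$ crosses $(2,4)$ from one end to the other, move $p$ at speed $\omega$ until it reaches its new value. This is possible because $\int\omega\,dt\ge1$ over such an interval. At all other times, hold $p$ constant.

Then $\Lambda=0$, $|d|\le9$, and $d=0$ almost everywhere on $\{r\le2\}$, so $d^2\le41r$. The first claim follows from $y_2^2\le n$ and $\int_0^\infty r\,dt\le\|u\|^2$.

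For the second claim, note that any path $r$ in $[1,5]$ with $|\dot r|\le1$ is produced by $u^2=r+\dot r$. Raise $r$ from $0$ to $3$ at unit speed, and then repeat the following episode $N$ times. Starting at time $\tau$, hold $r=3$ for time $h$. This determines $p(\tau)$. Next, move $r$ at unit speed to $1$ if $p(\tau)\ge\frac12$, and to $5$ otherwise. Stay there for one time unit, and return to $3$ at unit speed.

Before the return, $\omega=0$. If $V$ is the variation of $p$ over that period, the episode therefore contributes at least $V+(\frac12-V)_+\ge\frac12$ to $\int\Lambda\,dt$. It contributes at most $3h+21$ to $\|u\|^2$.

Put $u=0$ after the final time $T$. We have $y_2^2\ge n-(1-n)_+$, and $r\ge1$ on $[1,T]$ implies $\int_0^T(1-n)_+dt\le2$. Also, $n(t)\ge n(T)e^{T-t}$ for $t\ge T$ implies $\int_T^\infty y_2^2\,dt\ge n(T)-1$. Integrating the equation for $n$, and using $\int_0^Tr\,dt=\|u\|^2-3$, gives
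$$J_\infty\ge(1+41\eta_0)(\|u\|^2-3)+N/2-3.$$
Now let $N\to\infty$. ∎

For $\eta=\eta_0=1$ and $q=42$, we obtain $\Gamma_\infty\le0$, while every strategy with preview $h$ has $\sup_w(J_\infty-\|w\|_Q^2)/\|w\|^2\ge1/(12h+84)$. The loss $\kappa/T$ of the strategy in Proposition 1 thus has the optimal order. For $\eta_0=0$, similarity holds whenever $q>1$, but no single finite preview works for all such $q$.

## VII. Conclusion

The LMI characterization of (γ,δ)-similarity holds for all linear systems. It extends, as an exact sequence of LMIs, to semialgebraic systems with a stabilizable linear disturbance channel and incrementally stable remaining dynamics, although matching by feedback is lost there. We have not bounded the degree required in Theorem 2. For nonlinear disturbance channels our criterion is exact but not convex, and it still assumes incremental stability.

## Appendix

### A. Proof of Theorem 2

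Statement (c) implies (b) by construction. Integrating (9) and applying Theorem 1 to $Q-\epsilon I$, with $\epsilon$ small, shows that (b) implies (a). Assume (a). Steps 1–3 prove (b), and Steps 4 and 5 prove (c). We use repeatedly that $\Phi$ is Lipschitz and that
$$|s(\zeta)-s(\zeta')|\le c(|\zeta|+|\zeta'|)|\zeta-\zeta'|.$$

*Step 1: A margin in all variables.* Choose $\mu,\eta$ and $\vartheta\in(0,1)$ such that $\mathsf M(\vartheta^2Q,\eta)$ holds. For a dual trajectory with $a(0)=0$ and $\lambda(T)=0$, put
$$N=\|w\|_{Q,T}^2+\|v\|_T^2+\eta^{-1}\|B^T\lambda\|_T^2.$$
Apply Lemma 1 with weight $\vartheta^2Q$ to the trajectory with $(\lambda,v)$ replaced by $(\vartheta\lambda,\vartheta v)$. This gives $\vartheta^2N-\vartheta(N-\int s\,dt)\ge0$, that is, $\int s\,dt\ge(1-\vartheta)N$.

By (3), $\|a\|_T^2\le cN$. Choose $F$ with $A+BF$ Hurwitz. Solving
$$-\dot\lambda=(A+BF)^T\lambda-F^TB^T\lambda+C^Tv$$
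backward from $T$ gives $\|\lambda\|_T^2\le cN$. Hence there is $\epsilon>0$, independent of $T$, such that $\tilde s=s-\epsilon|\zeta|^2$ satisfies
$$\int_0^T\tilde s\,dt\ge\epsilon\|\zeta\|_T^2\qquad\text{whenever }a(0)=0,\ \lambda(T)=0.\tag{15}$$

*Step 2: A locally Lipschitz storage function.* Call a dual trajectory on $[0,T]$ *terminating* if $T\ge1$ and $\lambda(T)=0$. Let $S(\xi)$ be the supremum of $-\int\tilde s\,dt$ over terminating trajectories starting at $\xi$. Zero inputs show that $S(a,0)\ge0$, and (15) shows that $S(0,\lambda)\le0$.

Given a terminating $\zeta$ from $\xi$ and another initial state $\xi'$, keep $w$ and add to $v$ the minimum-energy input that steers $\lambda'-\lambda$ to zero in unit time. By (3), the resulting terminating trajectory $\zeta'$ satisfies
$$\|\zeta-\zeta'\|_T\le c|\xi-\xi'|,\qquad\Big|\int_0^T\big(\tilde s(\zeta)-\tilde s(\zeta')\big)dt\Big|\le c\big(\|\zeta\|_T+|\xi-\xi'|\big)|\xi-\xi'|.\tag{16}$$
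Taking $\xi'=0$ and using (15) yields $\int\tilde s(\zeta)\,dt\ge\frac\epsilon4\|\zeta\|_T^2-c|\xi|^2$. Perturbing the zero trajectory yields $S(\xi)\ge-c|\xi|^2$. Thus $S$ is finite, and its supremum may be restricted to $\|\zeta\|_T\le c|\xi|$. Now (16) gives
$$|S(\xi)-S(\xi')|\le c(|\xi|+|\xi'|)|\xi-\xi'|.$$

Concatenation gives the dissipation inequality for $\tilde s$. Using constant inputs, we obtain $\nabla S^T\Phi\le\tilde s$ for all $w,v$ at every point of differentiability of $S$, hence for almost every $\xi$. After adding a small positive multiple of $|a|^2-|\lambda|^2$ to $S$ and decreasing $\epsilon$, we have (9), with the last inequality holding for almost every $\xi$.

*Step 3: Smoothing.* Let $\beta$ be a smooth probability density supported in the unit ball. For $0<r<\frac12$, put
$$S^r(\xi)=\int S(\xi+r|\xi|y)\beta(y)\,dy.$$
Then $|S^r-S|\le cr|\xi|^2$, and for $\xi\ne0$,
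$$\nabla S^r(\xi)=\int(I+r\theta y^T)\nabla S(\xi+r|\xi|y)\beta(y)\,dy.$$
Applying (9) at the points $\xi+r|\xi|y$ shows that $S^r$ satisfies (9) with margin $\epsilon-cr$ for $\xi\neq0$.

Fix a small $r$ and rename $S^r$ as $S$. Changing variables and differentiating the kernel shows that $S$ is smooth away from the origin, with $|\nabla^jS(\xi)|\le c|\xi|^{2-j}$ for $j=0,1,2$. So $S$ has a globally Lipschitz gradient, and (9) extends to $\xi=0$ by continuity. This proves (b).

*Step 4: Homogeneity near zero and infinity.* Now let the system be semialgebraic. For $t>0$, put
$$\Phi_t(\zeta)=\Phi(t\zeta)/t,\qquad s_t(\zeta)=s(t\zeta)/t^2,\qquad S_t(\xi)=S(t\xi)/t^2.$$
Then $S_t$ satisfies (9) for $(\Phi_t,s_t)$. A bounded semialgebraic function of $t$ has limits at zero and infinity. Hence $(\Phi_t,s_t)$ converges pointwise as $t\to0$ to a positively homogeneous pair $(\Phi_0,s_0)$. By equicontinuity, the convergence is uniform on the unit sphere, so
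$$\Phi-\Phi_0=o(|\zeta|),\qquad s-s_0=o(|\zeta|^2)\qquad\text{as }\zeta\to0.\tag{17}$$

The averages $U_k=\frac1k\int_k^{2k}S_{e^{-\tau}}\,d\tau$ have uniformly Lipschitz gradients and vanish to first order at the origin. A subsequence therefore converges locally in $C^1$ to some $S_0$, which satisfies (9) for $(\Phi_0,s_0)$. Since $|t^{-2}U_k(t\xi)-U_k(\xi)|\le c|\ln t||\xi|^2/k$, the function $S_0$ is positively homogeneous of degree two.

We claim that, for small $|\xi|$, $S_0$ satisfies (9) for $(\Phi,s)$ with margin $\epsilon/2$. Choose $K$ so large that $|(\nabla S_0-\nabla S)^T\Phi|\le c|\xi||\zeta|\le\frac\epsilon2|\zeta|^2$ whenever $|\zeta|\ge K|\xi|$. For these $\zeta$, the claim follows from (9) for $S$. For $|\zeta|\le K|\xi|$, it follows from (17). The same argument with $t\to\infty$ gives a homogeneous $S_\infty$ that satisfies (9) with margin $\epsilon/2$ for large $|\xi|$.

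Take a smooth partition of unity $\pi_0+\pi_1+\pi_\infty=1$ depending on $\ln|\xi|$. Let $\pi_0$ and $\pi_\infty$ be supported in these two regions and equal to one near zero and near infinity, respectively. Long transition intervals ensure $|\nabla\pi_j|\le r/|\xi|$ for any prescribed $r>0$. Then
$$\hat S=\pi_0S_0+\pi_1S+\pi_\infty S_\infty$$
satisfies (9) with margin $\epsilon/2-cr$, which is positive for small $r$.

*Step 5: Polynomial approximation.* The quotient $\hat S/|\xi|^2$ is a $C^1$ function of $(\theta,\rho)\in\{|\theta|=1\}\times[0,1]$, because it is independent of $\rho$ near both endpoints. Extend it to a $C^1$ function on the ambient space, and approximate it in $C^1$ on this compact set by a polynomial $p$. By (10), a sufficiently close approximation makes $S_p$ satisfy (9) with a positive margin. Thus $P_i-\epsilon>0$ on $\mathcal K_i$ for some $\epsilon>0$.

Putinar's theorem [16] states that a polynomial strictly positive on $\{h_1\ge0,\dots,h_L\ge0\}$, where one of the inequalities defines a ball, equals $\sigma_0+\sum_l\sigma_lh_l$ for some sums of squares $\sigma_l$. Applying it to each piece of each $\mathcal K_i$ proves (c). ∎

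### B. Proof of Proposition 1

Suppose that two solutions of (2) have the same inputs on $[t_0,\tau]$. Apply $|z'|^2\le(1+\vartheta)|z|^2+(1+\vartheta^{-1})|z-z'|^2$ with $\vartheta=e^{-\alpha(t-t_0)}$. By (3),
$$\int_{t_0}^\tau\big(|z'|^2-|z|^2\big)dt\le\int_{t_0}^\tau e^{-\alpha(t-t_0)}|z|^2dt+c|x(t_0)-x'(t_0)|^2.\tag{18}$$
We first show that a nearly optimal response has small cost wherever $w$ is small. The argument is of Caccioppoli type.

**Lemma 2.** There are $\beta\in(0,\alpha/2]$ and $c$, independent of $\tau$, with the following property. Suppose that $J_\tau(w,d)\le\inf J_\tau(w,\cdot)+\epsilon$, and let $\ell=|z|^2+\eta|d|^2$. Then, for every $t_0$,
$$\int_0^\tau e^{-\beta|t-t_0|}\ell\,dt\le c\int_0^\tau e^{-\beta|t-t_0|}|w|^2dt+2\epsilon.$$

*Proof.* Extend $\ell$ and $w$ by zero, and put $\Omega(t)=\int e^{-\alpha|t-\sigma|}(\ell+|w|^2)(\sigma)\,d\sigma$. For $0\le t_1<t_2\le\tau$, replace $d$ by zero on $[t_1,t_2]$, and denote the new state and output by $x'$ and $z'$. By (3) and the Cauchy–Schwarz inequality,
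$$|x(t_1)|^2\le c\,\Omega(t_1),\quad|x(t_2)-x'(t_2)|^2\le c\,\Omega(t_2),\quad\int_{t_1}^{t_2}|z'|^2dt\le c|x(t_1)|^2+c\int_{t_1}^{t_2}|w|^2dt.$$
Near-optimality and (18) give
$$\int_{t_1}^{t_2}\ell\,dt\le c\int_{t_1}^{t_2}|w|^2dt+c\,\Omega(t_1)+c\,\Omega(t_2)+\epsilon.$$
The term $\Omega(t_1)$ is unnecessary when $t_1=0$, and so is $\Omega(t_2)$ when $t_2=\tau$. The inequality therefore holds for all real $t_1<t_2$.

Take $t_1=t_0-r$ and $t_2=t_0+r$, multiply by $\beta e^{-\beta r}$, and integrate over $r>0$. With $\langle y\rangle=\int e^{-\beta|t-t_0|}y(t)\,dt$, we obtain
$$\langle\ell\rangle\le c\langle|w|^2\rangle+c\beta\langle\Omega\rangle+\epsilon,\qquad\langle\Omega\rangle\le\frac2{\alpha-\beta}\langle\ell+|w|^2\rangle.$$
Choose $\beta\le\alpha/2$ with $2c\beta/(\alpha-\beta)\le\frac12$, and absorb $\langle\ell\rangle$ on the left. ∎

We now cut time where $w$ has little energy. Put $L=T/4\ge1$ and $t_0=0$. For $k\ge1$, let $t_k$ be the smallest minimizer over $[(2k-1)L,2kL]$ of
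$$\tau\mapsto\int_0^{(2k+1)L}e^{-\beta|t-\tau|}|w(t)|^2dt.$$
Let $W_k=\int_0^\infty e^{-\beta|t-t_k|}|w|^2dt$. The part of $W_k$ with $t\le(2k+1)L$ is at most the corresponding average over $\tau\in[(2k-1)L,2kL]$. The remaining part is at most the corresponding average over $\tau\in[2kL,(2k+1)L]$. Summing gives
$$\sum_{k\ge1}W_k\le\frac2{\beta L}\|w\|^2.\tag{19}$$

Each block $I_k=[t_k,t_{k+1})$ has length between $L$ and $3L$. Put $\epsilon_k=L^{-1}\int_{I_k}|w|^2dt$. On $I_k$, choose $d$, by a fixed rule, to be $\epsilon_k$-optimal for the problem on that block with zero initial state. If $\epsilon_k=0$, take $d=0$. The block and this choice are determined by $w$ on $[0,(2k+3)L]$. Since $(2k+3)L\le t_k+T$, the strategy has preview $T$.

Let $\ell$ be the cost density of these block problems. Monotonicity of $\Gamma_T$ gives
$$\int_{I_k}\ell\,dt\le\int_{I_k}\big(|w|_Q^2+\Gamma_T|w|^2\big)dt+\epsilon_k.\tag{20}$$
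For $j\in\{k,k+1\}$ with $j\ge1$, Lemma 2 gives
$$\int_{I_k}e^{-\alpha|t-t_j|}(\ell+|w|^2)\,dt\le cW_j+2\epsilon_k.\tag{21}$$
Let $x$ be the actual state. By (3) and (21),
$$|x(t_k)|^2\le c\sum_{j<k}e^{-\alpha(k-j-1)}(W_{j+1}+\epsilon_j).$$
Hence $\sum_k|x(t_k)|^2\le c\|w\|^2/L$ by (19). Finally, compare the actual and planned trajectories on each block by (18). Together with (19)–(21), this yields
$$J_\infty(w,d)\le\int_0^\infty\ell\,dt+c\sum_{k\ge1}\big(W_k+\epsilon_k+|x(t_k)|^2\big)\le\|w\|_Q^2+(\Gamma_T+c/L)\|w\|^2.\qquad∎$$

### C. Proof of Proposition 2

Here norms are taken on $[0,T]$, and constants may depend on the same data as $\kappa'$. Divide $[0,T]$ into $k$ equal *cells*, and write $v=\operatorname{col}(w,d)$. Gronwall's inequality gives two estimates.

1. Replacing $v$ by $v'$ changes $z$ in $\mathcal L_2$ by at most $c\int_0^T|v-v'|\,dt$.
2. Freezing the state argument of $f$ and $g$ at the left endpoints of a grid of mesh at most $T/k$ changes $z$ in $\mathcal L_2$ by at most $c\|v\|/k$. Indeed, the state $\tilde x$ of the frozen scheme differs in $\mathcal L_2$ from its sampled version by at most $(T/k)\|\dot{\tilde x}\|\le c\|v\|/k$.

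The second estimate covers the Euler scheme. Moreover, the output of the scheme frozen on the cells is invariant under measure-preserving rearrangements of $v$ within cells. Such rearrangements thus change the true output by at most $c\|v\|/k$.

We *quantize* a signal $y$ of dimension at most $m$ on an interval $I$ as follows. Let $\varrho$ be its root mean square on $I$. Set $y$ to zero where $|y|>k\varrho$. Elsewhere, round its coordinates toward zero to multiples of $\varrho/k$, which leaves at most $(2k^2+1)^m$ values. Then set it to zero on a smallest further set so that each value is taken on a set whose measure is a multiple of $|I|/M$.

The result $y'$ is a rearrangement of a step function with $M$ equal steps, and $|y'|\le|y|$. The two discarded sets have total measure at most $c|I|/k^2$, and $|y-y'|\le c\varrho/k$ outside them. Quantizing on each interval of a partition of $[0,T]$ therefore gives, by the Cauchy–Schwarz inequality,
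$$\int_0^T|y-y'|\,dt\le\frac ck\|y\|,\qquad\|y'\|_P^2\le\|y\|_P^2+\frac ck\lambda_{\max}(P)\|y\|^2\quad(P\succeq0).\tag{22}$$

Let $w$ be an admissible step function. Comparison with $d=0$ shows that only responses with $\|d\|\le c\|w\|$ matter. Quantize such a $d$ on each step of $w$, and rearrange it into an admissible step function. By the estimates above, the Euler cost of the result is at most $J_T(w,d)+c\|w\|^2/k$. Thus $\Gamma_{T,k}\le\Gamma_T+c/k$.

Conversely, put $P=Q+\Gamma_{T,k}I$. Constant inputs and nonnegativity of the cost show that $P\succeq0$, and the previous paragraph gives $\lambda_{\max}(P)\le c$. Quantize an arbitrary $w$ on each cell, and rearrange the result $w'$ into an admissible step function $\tilde w$. Choose $\tilde d$ whose Euler cost against $\tilde w$ is at most $\|\tilde w\|_P^2=\|w'\|_P^2$. Applying the inverse rearrangement to $\tilde d$ gives a signal $d$. By the estimates above and (22), $J_T(w,d)\le\|w\|_P^2+c\|w\|^2/k$. Thus $\Gamma_T\le\Gamma_{T,k}+c/k$. ∎

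## References

[1] A. Pirastehzad, A. van der Schaft, and B. Besselink, "Comparison of non-deterministic linear systems by (γ,δ)-similarity," arXiv:2303.11015, 2023.

[2] A. Pirastehzad, A. van der Schaft, and B. Besselink, "Specification verification and controller synthesis using (γ,δ)-similarity," *Proc. IEEE Conf. Decision and Control*, 2023.

[3] S. Bajaj, V. S. Madabushi, M. Tucker, and V. Gupta, "Comparison of non-deterministic nonlinear systems," arXiv:2606.27464, 2026.

[4] A. van der Schaft, "Equivalence of dynamical systems by bisimulation," *IEEE Trans. Autom. Control*, vol. 49, 2004.

[5] A. Girard and G. J. Pappas, "Approximation metrics for discrete and continuous systems," *IEEE Trans. Autom. Control*, vol. 52, 2007.

[6] J. C. Willems, "Dissipative dynamical systems, Parts I and II," *Arch. Rational Mech. Anal.*, vol. 45, 1972.

[7] R. T. Rockafellar, "Conjugate convex functions in optimal control and the calculus of variations," *J. Math. Anal. Appl.*, vol. 32, 1970.

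[8] N. Lynch and F. Vaandrager, "Forward and backward simulations I: Untimed systems," *Inform. Comput.*, vol. 121, 1995.

[9] A. A. Stoorvogel, *The $H_\infty$ Control Problem: A State Space Approach*. Prentice Hall, 1992.

[10] C. Scherer, "The state-feedback $H_\infty$-problem at optimality," *Automatica*, vol. 30, 1994.

[11] L. Rosier and E. D. Sontag, "Remarks regarding the gap between continuous, Lipschitz, and differentiable storage functions for dissipation inequalities appearing in $H_\infty$ control," *Systems Control Lett.*, vol. 41, 2000.

[12] V. Andrieu, L. Praly, and A. Astolfi, "Homogeneous approximation, recursive observer design, and output feedback," *SIAM J. Control Optim.*, vol. 47, 2008.

[13] A. A. Ahmadi and B. El Khadir, "On algebraic proofs of stability for homogeneous vector fields," *IEEE Trans. Autom. Control*, vol. 65, 2020.

[14] Y. Lin, G. Goel, and A. Wierman, "Online optimization with predictions and non-convex losses," arXiv:1911.03827, 2019.

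[15] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry*. Springer, 1998.

[16] M. Putinar, "Positive polynomials on compact semi-algebraic sets," *Indiana Univ. Math. J.*, vol. 42, 1993.
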